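\documentclass{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\O{{\mathcal O}}
\def\H{\mathrm{H}}
\def\Gal{\mathrm{Gal}}
\def\Pic{\mathrm{Pic}}
\def\Br{\mathrm{Br}}
\def\dR{\mathrm{dR}}
\def\dlog{\mathrm{dlog}}
\def\Ker{\mathrm{Ker}}
\def\tr{\mathrm{tr}}
\def\ks{{k_{\mathrm s}}}
\def\lra{\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[A finiteness criterion for the Brauer group]
{A finiteness criterion for the Brauer group of K3 surfaces in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an infinite finitely generated field of odd characteristic.
We determine all K3 surfaces $X$ over $k$ for which $\Br(X)$ is infinite
modulo $\Br(k)$; this never happens if the Kodaira--Spencer class is non-zero.
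For every supersingular $X$ we show that the Galois invariant part of the
geometric Brauer group is isomorphic to $k$, and that the image of $\Br(X)$
has infinite index in it.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field of characteristic $p>2$. We fix an algebraic closure
$\bar k$, denote by $\ks$ the separable closure of $k$ inside it, and put
$\Gamma=\Gal(\ks/k)$. All cohomology of sheaves is \'etale.

For a K3 surface $X$ over $k$ put $\bar X=X\times_k\ks$. As usual,
$\Br_0(X)\subset\Br(X)$ is the group of classes that come from $\Br(k)$, and
$\Br_1(X)$ is the group of classes that vanish in $\Br(\bar X)$. The quotient
$\Br_1(X)/\Br_0(X)$ embeds into $\H^1(\Gamma,\Pic(\bar X))$, so it is finite.
The {\sl Kodaira--Spencer class} of $X$ is the class of the extension
$$0\lra \O_X\otimes_k\Omega^1_{k/\F_p}\lra\Omega^1_{X/\F_p}\lra\Omega^1_{X/k}\lra0.
\eqno{(1)}$$

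Suppose that $X$ is supersingular. By the Tate conjecture \cite{Pera}, the
lattice $N=\Pic(\bar X)=\Pic(X_{\bar k})$ has rank $22$. By Artin \cite{Artin},
we have $N^\vee/N\cong(\Z/p)^{2\sigma}$ with $1\le\sigma\le10$, and
$\Br(X_{\bar k})$ is isomorphic to the additive group of $\bar k$. The radical of the
intersection form on $N/p$ is
$$V=pN^\vee/pN.$$
The intersection form divided by $p$ makes $V$ a non-degenerate, non-split
quadratic space of dimension $2\sigma$ over $\F_p$. Let $\varphi$ be the
endomorphism $D\otimes\lambda\mapsto D\otimes\lambda^p$ of $N\otimes\bar k$.
Ogus \cite[\S3]{Ogus79}, \cite{Ogus83} proved that the kernel of the Chern class map
$$c_\dR:N\otimes\bar k\lra\H^2_\dR(X_{\bar k}/\bar k)$$
has the form $\varphi K$, where $K\subset V\otimes\bar k$ is a
{\sl strictly characteristic} subspace. This means that $K$ is totally isotropic and
$$\dim K=\sigma,\qquad\dim(K+\varphi K)=\sigma+1,\qquad
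\sum_{i\ge0}\varphi^iK=V\otimes\bar k.\eqno{(2)}$$
It follows that
$$\ell_X=K\cap\varphi^{-1}K\cap\ldots\cap\varphi^{1-\sigma}K$$
has dimension one. We call it the {\sl Ogus line} of $X$. A subspace of
$V\otimes\bar k$ will be called {\sl rational} if it is spanned by vectors of
$V\otimes\ks$. The space $K$ is always rational, but $\ell_X$ need not be.

Now let $k$ be finitely generated over $\F_p$. Skorobogatov and Zarhin
\cite[Questions 1, 2]{SZ08} asked whether $\Br(X)/\Br_1(X)$ and
$\Br(\bar X)^\Gamma$ are finite. For K3 surfaces they proved in \cite{SZ15} that
the prime to $p$ parts of both groups are finite. By work of Lazda and
Skorobogatov \cite{LS24} and of Li and Qin \cite{LQ}, the whole groups are finite
if $X$ is not supersingular.

In the supersingular case both behaviours occur. Skorobogatov \cite{Sk} found a
Kummer surface with $\Br(X)/\Br_0(X)$ infinite. When $k$ is infinite, this group
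always becomes infinite over a finite extension of $k$, possibly inseparable
\cite{LS24}. On the other hand, Lazda and Skorobogatov \cite{LS26} recently gave
examples of supersingular K3 surfaces over global function fields for which it is
finite. Here we answer the two questions for every K3 surface over an infinite
finitely generated field of odd characteristic, without extending the field.

The first step is to show that Artin's description of the Brauer group already holds
over the separable closure.

\begin{thm}\label{geom}
Let $X$ be a supersingular K3 surface over a field $k$ of odd characteristic.
Then the $\Gamma$-module $\Br(\bar X)$ is isomorphic to the additive group of $\ks$.
In particular, $\Br(\bar X)^\Gamma\cong k$.
\end{thm}

The main result is the following criterion.

\begin{thm}\label{main}
Let $k$ be an infinite field finitely generated over $\F_p$, $p>2$, and let $X$ be
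a K3 surface over $k$. The group $\Br(X)/\Br_0(X)$ is infinite if and only if $X$
is supersingular and its Ogus line is rational. In particular, $\Br(X)/\Br_0(X)$ is
finite whenever the Kodaira--Spencer class of $X$ is non-zero.
\end{thm}

In characteristic zero, Colliot-Th\'el\`ene and Skorobogatov \cite{CTS13} proved
that the map $\Br(X)\to\Br(\bar X)^\Gamma$ has finite cokernel for every smooth
projective variety, so that the two questions are equivalent. This theorem fails
in every odd characteristic.

\begin{thm}\label{descent}
For $k$ and $X$ as in Theorem \ref{main}, the cokernel of
$\Br(X)\to\Br(\bar X)^\Gamma$ is infinite if and only if $X$ is supersingular.
\end{thm}

V\'arilly-Alvarado \cite{VA} conjectured that the order of $\Br(X)/\Br_0(X)$ is
bounded when $X$ ranges over the K3 surfaces with a given N\'eron--Severi lattice
over a given number field. The finite groups in Theorem \ref{main} admit no such
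bound, even if one excludes Frobenius twists. Their number of generators is
unbounded too.

\begin{thm}\label{unbounded}
Let $p\ge5$. There are a power $q$ of $p$ and K3 surfaces $X_n$ over $\F_q(t)$,
$n\ge1$, with isomorphic lattices $\Pic(\bar X_n)$ and non-zero Kodaira--Spencer
classes, such that $\Br(X_n)/\Br_1(X_n)$ is finite and contains $(\Z/p)^n$.
\end{thm}

All four theorems are proved at the end of Section \ref{K3}. The description of
flat cohomology in terms of $K$ is due to Bragg and Lieblich \cite{BL}, who built
on \cite{Artin} and \cite{Ogus79}; we include a direct proof over $\ks$. The idea
of deducing finiteness from a non-split form of $\G_a$ comes from \cite{LS26}.
What we add is a criterion for this form to be split, the observation that its
quotient by $V$ is always split, and a construction of many points on it.

We do not settle the harder question that motivates these finiteness statements,
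namely whether the Brauer--Manin obstruction is the only one for K3 surfaces over
global fields of odd characteristic. In characteristic $2$ it is not the only
obstruction to weak approximation, by an example of Valloni \cite{Valloni}.

\section{Forms of the additive group}

A {\sl form} of $\G_a$ is an algebraic group $G$ over $k$ such that
$G_{\bar k}\cong\G_a$. It is {\sl split} if $G\cong\G_a$ over $k$. The automorphism
group of $\G_a$ over $\ks$ is the multiplicative group of $\ks$. Hence, by
Hilbert's Theorem 90, a form that splits over $\ks$ is split.

For global fields the next statement is a special case of a theorem of Oesterl\'e
\cite[VI.3.1]{Oesterle}. The use of a derivation to bound the poles of a solution
is also well known, cf.\ \cite{Voloch}.

\begin{prop}\label{wound}
Let $k$ be finitely generated over $\F_p$, $p>2$, and let $G$ be a non-split form
of $\G_a$ over $k$. Then $G(k)$ is finite.
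\end{prop}

\begin{proof}
By Russell \cite[Thm.~2.1]{Russell}, $G$ is isomorphic to a subgroup of $\G_a^2$
given by an equation
$$y^{p^n}=x+a_1x^p+\ldots+a_rx^{p^r},\qquad a_i\in k.$$
Take $n$ minimal. Then $n\ge1$, because $G$ is not split. Suppose that all $a_i$
lie in $k^p$. The function $z=y^{p^{n-1}}-\sum a_i^{1/p}x^{p^{i-1}}$ satisfies
$z^p=x$, so in the coordinates $(z,y)$ the group is given by an equation of the same
shape with $n-1$ in place of $n$. Thus some $a_i$ is not in $k^p$, and there is a
derivation $\partial$ of $k$ that does not kill all the $a_i$. Let $j\ge1$ be the
largest index with $\partial a_j\ne0$. Every $(x,y)\in G(k)$ satisfies
$$\partial x=-\sum_{i=1}^j(\partial a_i)\,x^{p^i}.\eqno{(3)}$$

Let $S$ be a normal projective variety over $\F_p$ with function field $k$, and let
$v$ be the valuation of a prime divisor of $S$. There is an integer $d_v\ge0$, equal
to zero for almost all $v$, such that $v(\partial f)\ge v(f)-1-d_v$ for all $f\in k$.
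There is also an integer $m_v\ge0$, equal to zero for almost all $v$, such that the
right hand side of (3) has valuation $v(\partial a_j)+p^jv(x)$ whenever $v(x)<-m_v$.
In that case (3) gives
$$-(p^j-1)\,v(x)\le1+d_v+v(\partial a_j).$$
So $v(x)$ is bounded below independently of $(x,y)$. Since $p^j-1\ge2$, for almost
all $v$ the bound is $v(x)\ge0$. Therefore $x$ lies in the finite set
$\H^0(S,\O_S(E))$ for a fixed Weil divisor $E$. Finally, $x$ determines $y$.
\end{proof}

\begin{lem}\label{coker}
Let $k$ be an infinite field finitely generated over $\F_p$. If $f\in k[x]$ is an
additive polynomial of degree greater than $1$, then $k/f(k)$ is infinite.
\end{lem}

\begin{proof}
Choose a discrete valuation $v$ of $k$ at which the non-zero coefficients of $f$ are
units, and let $\pi$ be a uniformiser. The degree of $f$ is a power of $p$, so an
element of $f(k)$ either has non-negative valuation or has valuation divisible by $p$.
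Hence the elements $\pi^{-j}$, where $j>0$ is prime to $p$, are distinct modulo $f(k)$.
\end{proof}

\section{Characteristic subspaces}\label{char}

In this section $V$ is a non-degenerate quadratic space of dimension $2\sigma\ge2$
over $\F_p$, on which $\Gamma$ acts continuously by isometries. We write $x\cdot y$
for the bilinear form and put $\varphi(x\otimes\lambda)=x\otimes\lambda^p$, so that
$\varphi x\cdot\varphi y=(x\cdot y)^p$. Let $K\subset V\otimes\bar k$ be a totally
isotropic subspace satisfying (2), and let
$\ell=K\cap\varphi^{-1}K\cap\ldots\cap\varphi^{1-\sigma}K$.
The following lemma is due to Ogus \cite[\S3]{Ogus79}.

\begin{lem}\label{basis}
We have $K\cap V=0$ and $\dim\ell=1$. Let $e_1$ span $\ell$ and put
$e_i=\varphi^{i-1}e_1$. Then $e_1,\ldots,e_\sigma$ is a basis of $K$, and
$e_2,\ldots,e_\sigma$ is a basis of $K\cap\varphi K$.
\end{lem}

\begin{proof}
The dimension of $K+\ldots+\varphi^jK$ grows by at most one with $j$, and once it
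fails to grow it remains constant. By (2), it equals $\sigma+j$ for
$0\le j\le\sigma$. Each $\varphi^iK$ is its own orthogonal complement, so
$K\cap\ldots\cap\varphi^jK$ has dimension $\sigma-j$. Taking $j=\sigma-1$ gives
$\dim\ell=1$. Taking $j=\sigma$ gives $K\cap V=0$ and $e_1\notin\varphi K$.

For $1\le i\le\sigma$ the vector $e_i$ lies in $K\cap\ldots\cap\varphi^{i-1}K$ but
not in $\varphi^iK$, whereas $e_{i+1},\ldots,e_\sigma$ lie in $\varphi^iK$. Hence
$e_1,\ldots,e_\sigma$ are linearly independent, and the lemma follows by counting
dimensions.
\end{proof}

From now on assume that $K$ is rational and that $K\cap(V\otimes\ks)$ is
$\Gamma$-stable. The same is then true of $\varphi K$ and of
$$P=K+\varphi K.$$
By Galois descent we regard $V\otimes\bar k$, $K$ and $P$ as vector groups over $k$.
The endomorphism $1-\varphi$ of the first of them is an \'etale isogeny defined over
$k$, with kernel $V$. It maps $K$ to $P$. The resulting homomorphism $K\to P$ is
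injective on Lie algebras, and on points by Lemma \ref{basis}, so it is a closed
immersion. Thus
$$U=(1-\varphi)^{-1}(P)/K,\qquad Q=P/(1-\varphi)(K)$$
are smooth one-dimensional groups over $k$, and $1-\varphi$ induces an exact sequence
$$0\lra V\lra U\lra Q\lra0.\eqno{(4)}$$
In both quotients we divide by a vector group. So the $\ks$-points of $U$ and $Q$ are
the quotients of the corresponding groups of $\ks$-points.

\begin{prop}\label{split}
{\rm (i)} The group $Q$ is isomorphic to $\G_a$ over $k$.

{\rm (ii)} The group $U$ is a form of $\G_a$. It is split if and only if $\ell$ is
rational.

{\rm (iii)} If $\ell$ is rational, then $P$ is spanned by vectors of $V\otimes(\ks)^p$.
\end{prop}

\begin{proof}
(i) The group $Q$ is a one-dimensional quotient of a vector group, and a quotient of a
split unipotent group is split \cite[Thm.~15.4]{Borel}.

(ii) The bilinear form identifies $(V\otimes\bar k)/K$ with the dual space $K^\vee$.
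Since $P=(K\cap\varphi K)^\perp$, Lemma \ref{basis} shows that the condition
$B-\varphi B\in P$ is equivalent to the equations
$$B\cdot e_{i+1}=(B\cdot e_i)^p,\qquad i=1,\ldots,\sigma-1.$$
Therefore $B\mapsto B\cdot e_1$ is an isomorphism $U_{\bar k}\to\G_a$. Its inverse is
$$z\longmapsto z\,e_1^*+z^pe_2^*+\ldots+z^{p^{\sigma-1}}e_\sigma^*,\eqno{(5)}$$
where $e_1^*,\ldots,e_\sigma^*$ is the dual basis of $K^\vee$. If $\ell$ is rational,
we can take $e_1\in V\otimes\ks$. Then $U$ splits over $\ks$, and hence over $k$.

Conversely, suppose we are given an isomorphism $\G_a\to U$ over $k$. Over $\bar k$ it
differs from (5) by multiplication of $z$ by a constant. After rescaling $e_1$ we can
assume that it equals (5). The coefficients of the polynomial map (5) are then defined
over $\ks$. So the basis $e_i^*$ is defined over $\ks$, and so is its dual basis $e_i$.
In particular, $\ell$ is rational.

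(iii) Take $e_1\in V\otimes\ks$. The space $K\cap\varphi^{-1}K$ is spanned by
$e_1,\ldots,e_{\sigma-1}$, so it is rational. Its orthogonal complement
$K+\varphi^{-1}K$ is therefore rational, and $P$ is the image of this space under
$\varphi$.
\end{proof}

We close this section with an example. Suppose that $\F_{p^2}\subset k$. Let $V$ be the
space of Hermitian $2\times2$ matrices over $\F_{p^2}$, with the determinant as
quadratic form and with trivial action of $\Gamma$. Up to isometry, this is the only
non-split quadratic space of dimension $4$ over $\F_p$. The space $V\otimes\bar k$
consists of all $2\times2$ matrices, and $\varphi$ transposes a matrix and raises its
entries to the $p$-th power. For $\tau\in k\setminus\F_{p^2}$ put
$$K_\tau=\{B\ :\ (1,\tau)B=0\}.$$
This is a totally isotropic plane, and
$$\varphi K_\tau=\{B\ :\ B(1,\tau^p)^{\mathrm t}=0\},\qquad
P=\{B\ :\ (1,\tau)B(1,\tau^p)^{\mathrm t}=0\}.\eqno{(6)}$$
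The plane $\varphi^2K_\tau=K_{\tau^{p^2}}$ is complementary to $K_\tau$, so (2) holds.
In the coordinates $(x,y)=(1,\tau)B$ on $(V\otimes\bar k)/K_\tau$, the group $U=U_\tau$
is given by
$$x^p-x=\tau^py-\tau y^p.\eqno{(7)}$$
The next construction is modelled on the examples of Concei\c{c}\~ao, Ulmer and Voloch
\cite{CUV}.

\begin{prop}\label{points}
Let $k=\F_q(t)$, where $\F_{p^2}\subset\F_q$. Let $m=\prod_{r=1}^n(p^{r+1}-1)$ and
$\tau=t^m$. Then $U_\tau(k)$ contains $(\Z/p)^n$.
\end{prop}

\begin{proof}
For $r=1,\ldots,n$ consider the integer
$$j_r=-m\,\frac{p^r-p}{p^{r+1}-1}.$$
It satisfies $pm+j_r=p^r(m+pj_r)$. Put $y_r=t^{j_r}$ and $w=\tau y_r^p$. Then
$\tau^py_r=w^{p^r}$, so (7) holds with $y=y_r$ and $x=w+w^p+\ldots+w^{p^{r-1}}$.
The integers $j_r$ are strictly decreasing, so the $y_r$ are linearly independent
over $\F_p$.
\end{proof}

\section{K3 surfaces}\label{K3}

Let $X$ be a supersingular K3 surface over $k$, and let $N$, $V$, $K$ and
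$P=K+\varphi K$ be as above. Let $L$ be one of the fields $\ks$ and $\bar k$, and put
$Y=X\times_kL$. Recall that $\H^1(Y,\O_Y)=\H^0(Y,\Omega^1_{Y/L})=0$, that
$\H^2(Y,\O_Y)$ has dimension $1$, and that $\H^1(Y,\Omega^1_{Y/L})$ has dimension $20$,
see \cite[Ch.~9]{Huy}.

We write $\Omega^1$ for the sheaf of {\sl absolute} differentials $\Omega^1_{Y/\F_p}$,
and $d\O_Y\subset Z^1\subset\Omega^1$ for the subsheaves of exact and of closed forms.
Let $\iota:Z^1\to\Omega^1$ be the inclusion, let $C:Z^1\to\Omega^1$ be the Cartier
operator, and put $\nu=\G_m/(\G_m)^p$. There are exact sequences of \'etale sheaves
$$0\to\O_Y\xrightarrow{f\mapsto f^p}\O_Y\to d\O_Y\to0,\qquad
0\to d\O_Y\to Z^1\xrightarrow{\ C\ }\Omega^1\to0,\eqno{(8)}$$
$$0\lra\nu\xrightarrow{\ \dlog\ }Z^1\xrightarrow{\ \iota-C\ }\Omega^1\lra0.\eqno{(9)}$$
For smooth $\F_p$-schemes see \cite[Ch.~0, \S2]{Illusie}. The sequences for $Y$, and
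for the spectrum of $L$, follow by a limit argument, as $L$ is a union of smooth
$\F_p$-algebras.

The sequence (1) for $Y$ shows that $\H^0(Y,\Omega^1)=\Omega^1_{L/\F_p}$, and that
$\H^1(Y,\Omega^1)$ injects into $\H^1(Y,\Omega^1_{Y/L})$. We therefore view $\iota$ and
$C$ as maps $\H^1(Y,Z^1)\to\H^1(Y,\Omega^1_{Y/L})$. Since $L$ is separably closed, the
sequence (9) for $L$ shows that $\iota-C$ is surjective on global sections. Hence
$$\H^1(Y,\nu)=\Ker\big[\,\iota-C:\H^1(Y,Z^1)\lra\H^1(Y,\Omega^1_{Y/L})\,\big].
\eqno{(10)}$$

We make $\H^1(Y,Z^1)$ an $L$-vector space by letting $\lambda\in L$ act as
multiplication by $\lambda^p$. Then $C$ is linear, and so is the map
$$h:N\otimes L\lra\H^1(Y,Z^1),\qquad D\otimes\lambda\longmapsto\lambda^p\,\dlog(D).$$
Let $c:N\otimes L\to\H^1(Y,\Omega^1_{Y/L})$ be the Chern class in Hodge cohomology,
and let $\delta:\H^1(Y,Z^1)\to\H^2_\dR(Y/L)$ be the natural map. Directly from the
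definitions,
$$C\circ h=c,\qquad\iota\circ h=c\circ\varphi,\qquad
\delta\circ h=c_\dR\circ\varphi.\eqno{(11)}$$
Let $F^2\subset F^1\subset\H^2_\dR(Y/L)$ be the Hodge filtration. The next lemma is
standard in the theory of Ogus.

\begin{lem}\label{period}
{\rm (i)} Over $\bar k$ we have $\Ker(c)=P$ and $c_\dR(P)=F^2$.

{\rm (ii)} The space $K$ is rational, and $K\cap(V\otimes\ks)$ is $\Gamma$-stable.

{\rm (iii)} The Kodaira--Spencer class of $X$ is zero if and only if $P$ is spanned by
vectors of $V\otimes(\ks)^p$.
\end{lem}

\begin{proof}
(i) Let $L=\bar k$. The quotient of the complex $\Omega^{\ge1}_{Y/L}$ by $Z^1[-1]$ has
cohomology only in degree $2$. So $\H^1(Y,Z^1)$ injects into
$\H^2(Y,\Omega^{\ge1}_{Y/L})=F^1$, that is, $\delta$ is injective. By (11) we get
$h(K)=0$, and then $c(K)=0$. The map $c$ is the composition of $c_\dR$ with
$F^1\to F^1/F^2$. Thus $\Ker(c)$ contains $\varphi K$, and $\Ker(c)/\varphi K$ injects
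into the line $F^2$. Since $P/\varphi K$ is a line, (i) follows.

(ii) The maps $c_\dR$ and $c$ are defined over $\ks$ and commute with $\Gamma$. Hence
$\varphi K$, $P$ and $P^\perp=K\cap\varphi K$ are rational and $\Gamma$-stable. The
non-degenerate plane $P/P^\perp$ has exactly two isotropic lines, the images of
$\varphi K$ and of $K$. The first is rational and $\Gamma$-stable, so the second is too.

(iii) Let $L=\ks$. Contraction with a non-zero $2$-form identifies the tangent sheaf
with $\Omega^1_{Y/L}$. So the Kodaira--Spencer class vanishes if and only if $F^2$ is
stable under the Gauss--Manin connection along all derivations $\partial$ of $L$.
Chern classes of line bundles are horizontal, and $P=c_\dR^{-1}(F^2)$ maps onto $F^2$.
Thus the condition says that $P\cap(V\otimes L)$ is stable under all the operators
$1\otimes\partial$. Looking at the reduced echelon basis of this space, we see that this
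holds if and only if the space is defined over $L^p$.
\end{proof}

By (ii) the groups $U$ and $Q$ of Section \ref{char} are defined. From now on $L=\ks$,
so that $Y=\bar X$. Write $K_L$ and $P_L$ for the intersections of $K$ and $P$ with
$V\otimes L$, and consider the $\Gamma$-module
$$M=\{B\in N\otimes L\ :\ B-\varphi B\in P_L\}/K_L.$$
It contains $N/p$ and $U(L)$. The map $1-\varphi$ is surjective on $V\otimes L$, and its
kernel on $N\otimes L$ is $N/p$. Therefore
$$M=U(L)+N/p,\qquad M/(N/p)=U(L)/V=Q(L).\eqno{(12)}$$

\begin{prop}\label{flat}
The map $h$ induces an isomorphism of $\Gamma$-modules $M\to\H^1(\bar X,\nu)$.
On $N/p$ it is the map induced by $\G_m\to\nu$.
\end{prop}

\begin{proof}
It is clear that $h$ commutes with $\Gamma$ and has the stated restriction to $N/p$.

First we compute the kernels of $C$ and $h$. By (8), $\Ker(C)$ is a quotient of
$\H^1(Y,d\O_Y)$, which is an $L$-subspace of $\H^2(Y,\O_Y)$. So $\dim\Ker(C)\le1$.
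Choose $B_0\in P_L\setminus K_L$. By (11) we have $C(h(B_0))=0$ and
$\delta(h(B_0))\ne0$. Hence $\Ker(C)$ is spanned by $h(B_0)$, and $\delta$ is injective
on $\Ker(C)$. If $B\in K_L$, then $h(B)$ is killed by both $C$ and $\delta$, so $h(B)=0$.
Conversely, $h(B)=0$ implies $c_\dR(\varphi B)=0$, so $B\in K_L$. Thus $\Ker(h)=K_L$.

Next we show that every $z\in\H^1(Y,\nu)$ is in the image of $h$. Let
$\langle\ ,\ \rangle$ be the Serre duality pairing on $\H^1(Y,\Omega^1_{Y/L})$. For
$D\in N$, the classes $C(z)=\iota(z)$ and $c(D)$ come from sheaves of logarithmic forms.
So their cup product $w\in\H^2(X_{\bar k},\Omega^2)$ is fixed by the Cartier operator.
Since $\tr(Cw)^p=\tr(w)$, we obtain $\langle C(z),c(D)\rangle\in\F_p$. Consequently, the
kernel of the linear form
$$V\otimes\bar k\lra\bar k,\qquad B\longmapsto\langle C(z),c(B)\rangle,$$
is stable under $\varphi$. This kernel contains $K$, so by (2) the form is zero. In
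other words, $C(z)$ is orthogonal to $c(V\otimes L)$.

The spaces $c(V\otimes L)$ and $c(N\otimes L)$ are orthogonal, because $V$ is the radical
of $N/p$. By Lemma \ref{period}~(i) their dimensions are $\sigma-1$ and $21-\sigma$, which
add up to $20$. So they are orthogonal complements of each other, and $C(z)=c(B)$ for
some $B\in N\otimes L$. Then $z-h(B)$ lies in $\Ker(C)$, which is contained in the image
of $h$. Hence $z$ is in the image of $h$.

Finally, (10) and (11) show that $h(B)\in\H^1(Y,\nu)$ if and only if
$c(B-\varphi B)=0$, that is, if and only if $B-\varphi B\in P_L$.
\end{proof}

\begin{thm}\label{structure}
Let $X$ be a supersingular K3 surface over a field $k$ of odd characteristic.

{\rm (i)} There is an isomorphism of $\Gamma$-modules $\Br(\bar X)\cong Q(\ks)$.

{\rm (ii)} Under this isomorphism, the subgroup $\Br(X)/\Br_1(X)$ of $Q(k)$ contains the
image $U(k)/V^\Gamma$ of $U(k)$ as a subgroup of finite index.
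\end{thm}

\begin{proof}
(i) Since $\H^1(X,\O_X)=0$, the map $\Br(\bar X)\to\Br(X_{\bar k})$ is injective
\cite[Thm.~5.2.5]{CTS21}. By Artin's theorem, $\Br(\bar X)$ is therefore killed by $p$.
The exact sequence of \'etale sheaves
$$0\lra\G_m\xrightarrow{\ p\ }\G_m\lra\nu\lra0\eqno{(13)}$$
now identifies $\Br(\bar X)$ with the quotient of $\H^1(\bar X,\nu)$ by $N/p$. It remains
to apply Proposition \ref{flat} and (12).

(ii) The module $\H^0(\bar X,\nu)$ is killed by $p$, and $\Gamma$ has $p$-cohomological
dimension at most $1$ \cite[II.2.2]{Serre}. By the Hochschild--Serre spectral sequence,
the map $\H^1(X,\nu)\to M^\Gamma$ is surjective. By (13), $\H^1(X,\nu)$ maps onto the
$p$-torsion subgroup $\Br(X)[p]$. So $\Br(X)[p]$ and $M^\Gamma$ have the same image in
$\Br(\bar X)$. By (12), $U(k)$ has finite index in $M^\Gamma$, and by (4) its image in
$Q(k)$ is $U(k)/V^\Gamma$.

It remains to check that $\Br(X)[p]+\Br_0(X)$ has finite index in $\Br(X)$. As
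$\Br(\bar X)$ is killed by $p$, multiplication by $p$ defines a homomorphism from
$\Br(X)$ to the finite group $\Br_1(X)/\Br_0(X)$. Its kernel is $\Br(X)[p]+\Br_0(X)$,
because the Brauer group of a field of characteristic $p$ is $p$-divisible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Combine Theorem \ref{structure}~(i) with Proposition \ref{split}~(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is not supersingular, then $\Br(X)/\Br_0(X)$ is finite by \cite{SZ15} and
\cite{LS24}. Let $X$ be supersingular. By Theorem \ref{structure}~(ii), the group
$\Br(X)/\Br_0(X)$ is infinite if and only if $U(k)$ is infinite. If $\ell_X$ is rational,
then $U(k)\cong k$ by Proposition \ref{split}~(ii). If $\ell_X$ is not rational, then $U$
is a non-split form of $\G_a$, and $U(k)$ is finite by Proposition \ref{wound}.

For the last statement, note that if $\ell_X$ is rational, then the Kodaira--Spencer
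class vanishes, by Proposition \ref{split}~(iii) and Lemma \ref{period}~(iii).
\end{proof}

\begin{rem}
The criterion depends only on $\bar X$, so it is not affected by finite separable
extensions of $k$. The Ogus line of the $n$-fold Frobenius twist of $X$ is
$\varphi^n\ell_X$, and $\varphi^{\sigma-1}\ell_X=K\cap\ldots\cap\varphi^{\sigma-1}K$ is
always rational. This recovers the fact, proved in \cite{LS26} using \cite{BL}, that
$\sigma-1$ Frobenius twists suffice to split $U$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{descent}]
If $X$ is not supersingular, then $\Br(\bar X)^\Gamma$ is finite
\cite{SZ15,LS24,LQ}. Let $X$ be supersingular. By Theorem \ref{structure} it is enough
to show that the map $U(k)\to Q(k)\cong k$ has infinite cokernel. If $U$ is not split,
then $U(k)$ is finite by Proposition \ref{wound}, while $k$ is infinite. If $U$ is split,
then by (4) the map is given by an additive polynomial of degree $p^{2\sigma}$, and we
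conclude by Lemma \ref{coker}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbounded}]
Let $N$ be the N\'eron--Severi lattice of a supersingular K3 surface with $\sigma=2$, and
identify $V$ with the space of Hermitian matrices from Section \ref{char}. For $p\ge5$,
the Torelli theorem of Ogus \cite{Ogus83} states that the period map is an isomorphism
from the fine moduli space of $N$-marked K3 surfaces to the scheme that parametrises
characteristic subspaces of $V$ together with a choice of ample cone. Consequently, a
strictly characteristic subspace defined over a field containing $\bar\F_p$ is the space
$K$ of an $N$-marked K3 surface over the same field, and the marking is an isomorphism.

Apply this to $K_\tau$ over $\bar\F_p(\tau)$, where $\tau$ is a variable. The resulting
surface and its marking are defined over $\F_q(\tau)$ for some finite field
$\F_q\supset\F_{p^2}$. Let $X_n$ be its base change to $k=\F_q(t)$ along
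$$\tau\longmapsto t^m,\qquad m=\prod_{r=1}^{n+4}(p^{r+1}-1).$$
Then $\Pic(\bar X_n)\cong N$, with trivial Galois action. Since $m$ is prime to $p$, the
element $t^m$ is not in $(\ks)^p$. By (6) and Lemma \ref{period}~(iii), the
Kodaira--Spencer class of $X_n$ is non-zero. So $\Br(X_n)/\Br_1(X_n)$ is finite by
Theorem \ref{main}. By Theorem \ref{structure}~(ii) it contains $U_{t^m}(k)/V$. As
$\dim V=4$, Proposition \ref{points} shows that this $\F_p$-vector space has dimension at
least $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin} M. Artin, Supersingular K3 surfaces.
{\em Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 7} (1974), 543--567.

\bibitem{Borel} A. Borel, {\em Linear algebraic groups}, 2nd ed. Springer, 1991.

\bibitem{BL} D. Bragg and M. Lieblich, Twistor spaces for supersingular K3 surfaces.
arXiv:1804.07282.

\bibitem{CTS13} J.-L. Colliot-Th\'el\`ene and A.N. Skorobogatov, Descente galoisienne sur
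le groupe de Brauer. {\em J. reine angew. Math.} {\bf 682} (2013), 141--165.

\bibitem{CTS21} J.-L. Colliot-Th\'el\`ene and A.N. Skorobogatov,
{\em The Brauer--Grothendieck group}. Springer, 2021.

\bibitem{CUV} R. Concei\c{c}\~ao, D. Ulmer and J.F. Voloch, Unboundedness of the number of
rational points on curves over function fields.
{\em New York J. Math.} {\bf 18} (2012), 291--293.

\bibitem{Huy} D. Huybrechts, {\em Lectures on K3 surfaces}.
Cambridge University Press, 2016.

\bibitem{Illusie} L. Illusie, Complexe de de Rham--Witt et cohomologie cristalline.
{\em Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 12} (1979), 501--661.

\bibitem{LS24} C.D. Lazda and A.N. Skorobogatov, Boundedness of the $p$-primary torsion of
the Brauer groups of K3 surfaces. arXiv:2407.07989.

\bibitem{LS26} C.D. Lazda and A.N. Skorobogatov, Dichotomy for the Brauer--Manin
obstruction in characteristic $p$. arXiv:2606.14967.

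\bibitem{LQ} Z. Li and Y. Qin, On $p$-torsions of geometric Brauer groups, with an appendix
by V. Ertl. arXiv:2406.19518.

\bibitem{Pera} K. Madapusi Pera, The Tate conjecture for K3 surfaces in odd characteristic.
{\em Invent. Math.} {\bf 201} (2015), 625--668.

\bibitem{Oesterle} J. Oesterl\'e, Nombres de Tamagawa et groupes unipotents en
caract\'eristique $p$. {\em Invent. Math.} {\bf 78} (1984), 13--88.

\bibitem{Ogus79} A. Ogus, Supersingular K3 crystals.
{\em Ast\'erisque} {\bf 64} (1979), 3--86.

\bibitem{Ogus83} A. Ogus, A crystalline Torelli theorem for supersingular K3 surfaces.
In: {\em Arithmetic and geometry}, Vol. II, Progr. Math. {\bf 36}, Birkh\"auser, 1983,
361--394.

\bibitem{Russell} P. Russell, Forms of the affine line and its additive group.
{\em Pacific J. Math.} {\bf 32} (1970), 527--539.

\bibitem{Serre} J.-P. Serre, {\em Galois cohomology}. Springer, 1997.

\bibitem{Sk} A.N. Skorobogatov, Boundedness of the $p$-primary torsion of the Brauer group
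of products of varieties. arXiv:2404.19150.

\bibitem{SZ08} A.N. Skorobogatov and Yu.G. Zarhin, A finiteness theorem for the Brauer group
of abelian varieties and K3 surfaces. {\em J. Algebraic Geom.} {\bf 17} (2008), 481--502.

\bibitem{SZ15} A.N. Skorobogatov and Yu.G. Zarhin, A finiteness theorem for the Brauer group
of K3 surfaces in odd characteristic. {\em Int. Math. Res. Not.} (2015), no.~21,
11404--11418.

\bibitem{Valloni} D. Valloni, The Brauer--Manin obstruction to weak approximation on a
constant K3 surface. arXiv:2611.33908.

\bibitem{VA} A. V\'arilly-Alvarado, Arithmetic of K3 surfaces.
In: {\em Geometry over nonclosed fields}, Simons Symp., Springer, 2017, 197--248.

\bibitem{Voloch} J.F. Voloch, A Diophantine problem on algebraic curves over function fields
of positive characteristic. {\em Bull. Soc. Math. France} {\bf 119} (1991), 121--126.

\end{thebibliography}

\end{document}
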